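# First passage of ballistic Lévy walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy walk with infinite mean flight time spreads ballistically, and its free propagator is known exactly. We solve the same model in the presence of an absorbing wall, for an arbitrary velocity distribution. The concave majorant of a long trajectory is described by a Dirichlet process. This gives a reflection principle that replaces the method of images, and explicit densities for the running maximum, the first-passage time and the surviving particles. The time of the maximum follows a beta law with an atom at the final instant. The same atom fixes the amplitude of the survival probability, uniformly over all sub-ballistic distances to the wall.

## I. Introduction

This paper describes how a Lévy walker with very long flights reaches a wall. The model goes back to Shlesinger, Klafter, and Wong (1982). When the probability of a flight longer than $t$ decays as $t^{-\gamma}$ with $\gamma<1$, the position grows linearly in time. For two velocities its scaled distribution is that of Lamperti (1958). Rebenshtok and Barkai (2008) and Froemberg *et al.* (2015) found it for general velocities, and Woszczek *et al.* (2026) studied scaling limits with random velocities. The review by Zaburdaev, Denisov, and Klafter (2015) presents these exact propagators and lists first passage among the open problems.

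Exact first-passage results exist for exponential flight times (Singh and Kundu, 2019; Mori *et al.*, 2020; De Bruyne *et al.*, 2021). Less is known for heavy tails. Artuso *et al.* (2014) treated a walker that waits and then jumps, and left the continuously moving walker open. The decay $t^{-\gamma/2}$ of the survival probability of a symmetric walk is established (Korabel and Barkai, 2011; Palyulin *et al.*, 2019; Mori *et al.*, 2020). Giona *et al.* (2019) reduced the problem to integral equations. Bassanoni *et al.* (2024) obtained the tail of the running maximum for $\gamma>1$. They excluded $\gamma<1$, where their single-jump argument does not apply. To our knowledge, neither the law of the maximum nor the propagator with a wall has been found in the ballistic regime.

We obtain both, in Eqs. (22) and (23). We also find the law of the time of the maximum, Eq. (16), and the survival probability with its exact amplitude, Eq. (26). For the standard two-velocity walk, the density of the maximum is the Lamperti density times an explicit factor, Eq. (29).

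The tools have a history of their own. Section II.A is the factorization of Spitzer (1956), with time costs as in Artuso *et al.* (2014) and Bianchi *et al.* (2022). We use it in the concave-majorant form of Abramson and Pitman (2011) and Pitman and Uribe Bravo (2012). Dirichlet processes describe convex minorants of stable processes in González Cázares *et al.* (2019). The transforms of their means come from Cifarelli and Regazzini (1990); see also James *et al.* (2008). Wiener–Hopf factors that are mixtures of exponential laws were studied by Rogers (1983).

### A. Lévy walk model

Flight $i$ has duration $\tau_i>0$ and velocity $V_i$. All these variables are independent, with common laws for the durations and for the velocities. The turning points are
$$t_n=\sum_{i\le n}\tau_i,\qquad x_n=\sum_{i\le n}V_i\tau_i,$$
and $x(t)$ interpolates them linearly, starting from $x(0)=0$. Put $\Psi(t)=\mathbb P(\tau>t)$ and $\psi(s)=\langle e^{-s\tau}\rangle$. We assume that $\Psi$ is regularly varying with index $-\gamma$, where $0<\gamma<1$, and that
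$$\mathbb P(V>0)\,\mathbb P(V<0)>0,\qquad \langle|V|^r\rangle<\infty\ \text{ for some } r\in(\gamma,1]. \tag{1}$$
Two-point, uniform, Gaussian and Cauchy velocities all qualify. No symmetry is required.

The running maximum is $m(t)=\max_{t'\le t}x(t')$, and it is first attained at time $t_{\max}$. The first-passage time is $T_L=\inf\{t:x(t)>L\}$. The survival probability is
$$Q(L,t)=\mathbb P[m(t)\le L]=\mathbb P(T_L\ge t).$$
An arrow $\Rightarrow$ means convergence in distribution, and $\langle Y;E\rangle$ is the average of $Y$ times the indicator of the event $E$.

### B. Free propagator

The velocity distribution enters through
$$I^\pm_\alpha(v)=\big\langle|V-v|^\alpha;\ \pm(V-v)>0\big\rangle,\qquad K(v)=I^-_\gamma(v)+e^{i\pi\gamma}I^+_\gamma(v). \tag{2}$$
The function $K$ is continuous and never zero. Its argument is nonincreasing and runs from $\pi\gamma$ to $0$. Hence
$$\nu\big((v,\infty)\big)=\frac{\arg K(v)}{\pi\gamma} \tag{3}$$
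defines a probability measure $\nu$ without atoms. Both tails of $\nu$ are $O(|v|^{-\gamma})$, so $\ln(1+|v|)$ is $\nu$-integrable. We set $\rho=\nu((0,\infty))\in(0,1)$ and
$$\varphi_\pm(z)=\exp\Big[-\gamma\int_{\pm v>0}\ln\Big(1+\frac{|v|}{z}\Big)\nu(dv)\Big],\qquad z\notin(-\infty,0]. \tag{4}$$

The known free solution (Rebenshtok and Barkai, 2008; Froemberg *et al.*, 2015) states that $x(t)/t\Rightarrow X$, with density
$$f_X(\xi)=\frac{\sin\pi\gamma}{\pi}\,\frac{I^+_{\gamma-1}(\xi)I^-_\gamma(\xi)+I^-_{\gamma-1}(\xi)I^+_\gamma(\xi)}{|K(\xi)|^2}\quad\text{for almost every }\xi. \tag{5}$$

## II. Concave majorant of a Lévy walk

### A. Exact splitting

Let $N$ be the number of flights completed by time $t$, and let $b=t-t_N$ be the age of the current flight. The concave majorant is the lowest concave curve lying on or above the points $(t_n,x_n)$, $0\le n\le N$.

Fix slopes $\infty=u_0>u_1>\dots>u_J=-\infty$, and put $E_j=(u_j,u_{j-1}]\cap\mathbb R$. Let $Z_j$ be the vector (duration, displacement) of the part of the majorant whose slopes lie in $E_j$. It is either zero or belongs to the cone
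$$\mathcal K_j=\{(t,x):t>0,\ x/t\in E_j\}.$$
For $j<J$, the sum $Z_1+\dots+Z_j$ is the first turning point at which $x_n-u_jt_n$ is maximal.

We observe the walk at an independent exponential time $\zeta$ of rate $s$. A history with $n$ completed flights, age $b$ and current velocity $V_{n+1}$ then has the weight
$$\Big[\prod_{i=1}^n e^{-s\tau_i}\,\mathbb P(d\tau_i)\,\mathbb P(dV_i)\Big]\times s e^{-sb}\Psi(b)\,db\times\mathbb P(dV_{n+1}). \tag{6}$$
The middle factor has mass $1-\psi(s)$. Thus the completed flights, the age and the current velocity are independent.

Call a finite, possibly empty, sequence of flights a *block of type $j$* if all slopes of its own majorant lie in $E_j$. Cutting the path where the slope of the majorant passes each $u_j$ produces blocks of types $1,\dots,J$. Conversely, the majorants of such blocks join into a concave curve, which is the majorant of their concatenation. The decomposition is therefore unique.

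Define $\mu(dt,dx)=e^{-st}\,\mathbb P(\tau\in dt,V\tau\in dx)$. Let $A_{j,n}$ be the measure of the endpoint of an $n$-flight block of type $j$, with the weights in the bracket of Eq. (6). Put $A_j(z)=\sum_{n\ge0} z^nA_{j,n}$. Uniqueness gives an identity of formal power series,
$$\sum_{n\ge0}z^n\mu^{*n}=A_1(z)*\dots*A_J(z). \tag{7}$$

Take convolution logarithms. The left side becomes $\sum_{n\ge1}z^n\mu^{*n}/n$. Each coefficient of $\ln A_j(z)$ is carried by $\mathcal K_j$, because this cone is closed under addition. The cones are disjoint, so $\ln A_j(z)$ is the restriction of that sum to $\mathcal K_j$. We may set $z=1$, since $\mu$ has mass $\psi(s)<1$.

By Eq. (6), the joint law of the $Z_j$ at time $\zeta$ is $[1-\psi(s)]\,A_1(1)\otimes\dots\otimes A_J(1)$. They are therefore independent, and for $\lambda\ge0$ and real $k$,
$$\big\langle e^{(-\lambda,ik)\cdot Z_j}\big\rangle=\exp\Big[-\sum_{n\ge1}\frac1n\big\langle e^{-st_n}(1-e^{-\lambda t_n+ikx_n});\ (t_n,x_n)\in\mathcal K_j\big\rangle\Big]. \tag{8}$$
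This holds for every flight-time distribution.

### B. Ballistic limit

Now let $s\to0$ and write $n_s=1/[1-\psi(s)]$. Karamata's theorems (Bingham *et al.*, 1987) give
$$1-\psi(s)\sim\Gamma(1-\gamma)\Psi(1/s),\qquad \langle\min(1,s\tau)^r\rangle\sim\frac{r}{r-\gamma}\Psi(1/s).$$
Since $\min(1,ay)\le\max(1,a)^r\min(1,y)^r$, for all small $s$ and all $a\ge0$ we have
$$n_s\langle\min(1,as\tau)\rangle\le C\max(1,a)^r. \tag{9}$$

Regular variation gives $n_s[1-\psi(sz)]\to z^\gamma$ for $z>0$. Equation (9) and Vitali's theorem extend this to $\operatorname{Re}z>0$. By Eqs. (1) and (9) we may average over the velocity, so for $\lambda>0$,
$$n_s\big\langle1-e^{-s\tau(\lambda-ikV)}\big\rangle\to\big\langle(\lambda-ikV)^\gamma\big\rangle. \tag{10}$$
For $n=\lfloor wn_s\rfloor$ with fixed $w>0$, it follows that $(st_n,sx_n)\Rightarrow w^{1/\gamma}(t_*,x_*)$, where
$$\langle e^{-\lambda t_*+ikx_*}\rangle=e^{-\langle(\lambda-ikV)^\gamma\rangle}.$$

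The variable $x_*-vt_*$ is strictly stable, with characteristic exponent
$$|K(v)|\,|k|^\gamma\exp\{-i\,[\arg K(v)-\pi\gamma/2]\operatorname{sgn}k\}.$$
A stable variable with this exponent has no atoms and is positive with probability $\arg K(v)/(\pi\gamma)$ (Zolotarev, 1986). Hence $x_*/t_*$ has the law $\nu$.

Replace $(\lambda,k)$ by $(s\lambda,sk)$ in Eq. (8). The sum becomes $\sum_n n^{-1}\langle F(st_n,sx_n)\rangle$, where
$$F(t,x)=e^{-t}(1-e^{-\lambda t+ikx})\mathbf 1_{\mathcal K_j}(t,x).$$
There are two bounds on these averages. Subadditivity of $\min(1,\cdot)$ and Eq. (9) give $|\langle F\rangle|\le C'n/n_s$. The factor $e^{-t}$ gives $|\langle F\rangle|\le2\psi(s)^n\le2e^{-n/n_s}$.

Written as an integral over $w$ with $n=\lfloor wn_s\rfloor$, the sum therefore has an integrand bounded by $C''e^{-w}$. The discontinuities of $F$ carry no limiting probability, since $\nu$ has no atoms. By dominated convergence the sum tends to
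$$\begin{aligned}\int_0^\infty\frac{dw}{w}\big\langle F(w^{1/\gamma}t_*,w^{1/\gamma}x_*)\big\rangle&=\gamma\int\nu(dv)\int_0^\infty\frac{dt}{t}F(t,vt)\\&=\gamma\int_{E_j}\ln(1+\lambda-ikv)\,\nu(dv).\end{aligned} \tag{11}$$
The last step is Frullani's integral. For the age, Eq. (6) gives
$$\langle e^{-\lambda sb}\rangle=\frac{1-\psi((1+\lambda)s)}{(1+\lambda)[1-\psi(s)]}\to(1+\lambda)^{\gamma-1}.$$

These are transforms of gamma variables. Let $\mathcal G$ be the random measure whose masses on disjoint sets $E$ are independent gamma variables of shape $\gamma\nu(E)$ and unit scale. Let $g$ be a gamma variable of shape $1-\gamma$ and unit scale, and take $\mathcal G$, $g$ and $V$ independent. We have shown that, jointly at time $\zeta$,
$$sZ_j\Rightarrow\Big(\mathcal G(E_j),\int_{E_j}v\,\mathcal G(dv)\Big),\qquad sb\Rightarrow g,\qquad V_{N+1}\Rightarrow V. \tag{12}$$

### C. Return to a fixed time

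The total $\eta=\mathcal G(\mathbb R)+g$ is a unit exponential variable. Put $\Lambda=\mathcal G/\eta$ and $B=g/\eta$. The pair $(\Lambda,B)$ is a Dirichlet process (Ferguson, 1973), with parameter $\gamma\nu$ on the line and mass $1-\gamma$ on one extra point. As for any normalized gamma measure, it is independent of the total $\eta$.

Let $\Xi(t)=(Z_1/t,\dots,Z_J/t,b/t,V_{N+1})$. The durations of the blocks and the age add up to $\zeta$. Equation (12) therefore gives $(s\zeta,\Xi(\zeta))\Rightarrow(\eta,\Xi)$, with $\Xi$ independent of $\eta$.

Take a continuous test function $F$ of compact support, and put $f(t)=\langle F(\Xi(t))\rangle$. Condition on $1\le s\zeta\le1+\delta$, with $s=1/t$. This shows that a weighted mean of $f$ over $[t,(1+\delta)t]$ tends to $\langle F(\Xi)\rangle$ for each $\delta>0$.

If no flight ends in that window, then the $Z_j$ and the velocity stay constant there. In that case $F(\Xi(\cdot))$ varies by a deterministic amount that vanishes with $\delta$. By the Dynkin–Lamperti theorem, $(t_{N+1}-t)/t$ converges to a strictly positive variable (Feller, 1971, Sec. XIV.3). So the limiting probability that a flight ends in the window also vanishes with $\delta$. Letting $t\to\infty$ and then $\delta\to0$ gives $f(t)\to\langle F(\Xi)\rangle$.

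**Result 1.** *As $t\to\infty$, jointly,*
$$\frac{Z_j}{t}\Rightarrow\Big(\Lambda(E_j),\int_{E_j}v\,\Lambda(dv)\Big),\qquad\frac bt\Rightarrow B,\qquad V_{N+1}\Rightarrow V. \tag{13}$$
*Consequently $X=\int v\,\Lambda(dv)+BV$, and jointly for any finite set of wall velocities $u$,*
$$\frac1t\max_{t'\le t}[x(t')-ut']\Rightarrow\max\Big\{\int_{v>u}(v-u)\,\Lambda(dv),\ X-u\Big\}. \tag{14}$$

Equation (14) holds because a piecewise linear path attains its maximum at a turning point or at an endpoint.

## III. Lévy walks with an absorbing wall

We now take a wall at rest, so that $J=2$ and $u_1=0$. Define
$$U=\int_{v>0}v\,\Lambda(dv),\qquad W=\int_{v<0}|v|\,\Lambda(dv)-BV,\qquad\Delta=\max(W,0). \tag{15}$$
Here $U>0$ is the scaled height of the highest turning point, and $W$ is the net descent after it. By Result 1, $(x(t),m(t))/t\Rightarrow(X,M)$, where
$$X=U-W,\qquad M=\max(U,X),\qquad M-X=\Delta.$$

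The variables $\eta U$ and $\eta W$ are independent, since they involve disjoint parts of $(\mathcal G,g,V)$. Also, $\eta$ is independent of $(U,W)$.

The variable $\eta W$ has no atoms, because it contains the gamma variable $\mathcal G((-\infty,0))$ with an independent positive coefficient. The variable $X$ is absolutely continuous. Indeed, given $V$ and the normalized restrictions of $\mathcal G$ to the two half-lines, it is a nonconstant affine function of a Dirichlet vector.

The constant
$$c=\mathbb P(W>0)$$
is the limiting probability that the walker lies below its maximum.

### A. Time of the maximum

If $W<0$, the current flight has passed all turning points and $t_{\max}=t$. If $W>0$, the scaled time of the maximum is
$$\beta=\frac{\mathcal G((0,\infty))}{\mathcal G((0,\infty))+g'},\qquad g'=\mathcal G((-\infty,0))+g.$$
The two terms in the denominator are independent gamma variables of shapes $\gamma\rho$ and $1-\gamma\rho$.

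The sign of $W$ depends only on $V$ and on the proportions in which $g'$ is divided. These are independent of both terms, so the sign of $W$ is independent of $\beta$.

**Result 2.** *The ratio $t_{\max}/t$ converges to the law*
$$(1-c)\,\delta(\xi-1)+c\,\frac{\sin\pi\gamma\rho}{\pi}\,\xi^{\gamma\rho-1}(1-\xi)^{-\gamma\rho},\qquad0<\xi\le1. \tag{16}$$

The continuous part is not symmetric about $\xi=1/2$, even for a symmetric walk, where $\gamma\rho=\gamma/2$.

### B. Reflection principle

The propagator with a wall at $L>0$ is the free propagator minus the contribution of paths that crossed $L$ and came back. Let $\hat U$ and $\hat\Delta$ be *independent* copies of $U$ and $\Delta$. We claim that, for every $t>0$ and every bounded Borel function $F$ vanishing on $[L,\infty)$,
$$\big\langle F(tX);\ tM>L\big\rangle=\Big\langle\frac{\hat\Delta}{\hat U+\hat\Delta}\,F\big(L-\hat\Delta\,(t-L/\hat U)\big);\ t\hat U>L\Big\rangle. \tag{17}$$
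The right side describes an image particle. It runs to the wall with speed $\hat U$, is reflected with probability $\hat\Delta/(\hat U+\hat\Delta)$, and returns with speed $\hat\Delta$.

To prove Eq. (17), average both sides over an exponential $t$ of rate $s$. On the left we may take $t=\eta/s$. Then $(tU,t\Delta)$ has the law of $(\zeta_1\hat U,\zeta_2\hat\Delta)$, where $\zeta_1$ and $\zeta_2$ are independent exponentials of rate $s$. On the event $tX<L<tM$ we have $M=U$ and $X=U-\Delta$. The left side is thus
$$\big\langle F(\zeta_1\hat U-\zeta_2\hat\Delta);\ 0<\zeta_1\hat U-L<\zeta_2\hat\Delta\big\rangle.$$

Condition on $\hat U$ and $\hat\Delta$, and use the lack of memory of the exponential law twice. The event $\zeta_1\hat U>L$ has probability $e^{-sL/\hat U}$, and the excess is exponential with mean $\hat U/s$. The variable $\zeta_2\hat\Delta$ exceeds that excess with probability $\hat\Delta/(\hat U+\hat\Delta)$. The remaining difference is exponential with mean $\hat\Delta/s$. The average therefore equals
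$$\Big\langle e^{-sL/\hat U}\frac{\hat\Delta}{\hat U+\hat\Delta}\,F(L-\hat\Delta\zeta_3)\Big\rangle,$$
with another independent exponential $\zeta_3$ of rate $s$.

Averaging the right side of Eq. (17) gives the same expression, because $t-L/\hat U$ is again exponential when it is positive. The two sides thus have equal Laplace transforms in $t$. For continuous $F$ both are left-continuous in $t$, so they agree for every $t$. Equality for continuous $F$ implies equality for all bounded Borel $F$.

### C. Exact densities

It remains to compute the laws of $U$ and $\Delta$. By Eq. (11),
$$\langle e^{-\eta U/z}\rangle=\Big\langle \frac{z}{z+U}\Big\rangle=\varphi_+(z),\qquad z>0.$$

At time $\zeta$, Eq. (6) gives
$$\langle e^{iksx_N}\rangle=\frac{1-\psi(s)}{\langle1-e^{-s\tau(1-ikV)}\rangle}.$$
By Eq. (10) this tends to $1/\langle(1-ikV)^\gamma\rangle$. By Eq. (12) the same limit is $\exp[-\gamma\int\ln(1-ikv)\,\nu(dv)]$. Setting $ik=1/z$ and continuing analytically to $\operatorname{Im}z>0$, we get $\varphi_+(-z)\varphi_-(z)=z^\gamma/\langle(z-V)^\gamma\rangle$. Hence
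$$\Big\langle\frac1{z-U}\Big\rangle=\frac{\varphi_+(-z)}{z}=\frac{z^{\gamma-1}}{\varphi_-(z)\,\langle(z-V)^\gamma\rangle}. \tag{18}$$
The right side extends continuously to the positive axis, where $\langle(z-V)^\gamma\rangle$ becomes $K$. Stieltjes inversion gives the density
$$f_U(u)=\frac{\sin\pi\gamma}{\pi}\,\frac{u^{\gamma-1}I^+_\gamma(u)}{\varphi_-(u)\,|K(u)|^2},\qquad u>0. \tag{19}$$

For $\Delta$, we evaluate $\mathbb P(\eta X<-x)$ in two ways for $x>0$. Directly, it is $\langle e^{-x/|X|};X<0\rangle$. It is also $\mathbb P(\eta\Delta>x+\eta U)$. By the independence of $\eta U$ and $\eta\Delta$, this equals $\langle e^{-x/\Delta}\varphi_+(\Delta);\Delta>0\rangle$. Uniqueness of Laplace transforms shows that, on $y>0$, the variable $\Delta$ has the density
$$f_\Delta(y)=\frac{f_X(-y)}{\varphi_+(y)}. \tag{20}$$
Its total mass is
$$c=\int_0^\infty\frac{f_X(-y)}{\varphi_+(y)}\,dy. \tag{21}$$

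Now set $t=1$ and $F=\mathbf 1_{(-\infty,L)}$ in Eq. (17). This gives
$$\mathbb P(M>L)=\mathbb P(X>L)+\Big\langle\frac{\hat\Delta}{\hat U+\hat\Delta};\ \hat U>L\Big\rangle.$$
For general $F$, change variables in Eq. (17) from $(\hat U,\hat\Delta)$ to the arrival time $t'=L/\hat U$ and the final position.

**Result 3.** *The scaled maximum has the density*
$$f_M(\xi)=f_X(\xi)+f_U(\xi)\int_0^\infty\frac{y}{\xi+y}\,\frac{f_X(-y)}{\varphi_+(y)}\,dy,\qquad\xi>0. \tag{22}$$
*As $L\to\infty$, $T_L/L\Rightarrow1/M$. The scaling form of the first-passage density is therefore $(L/t^2)f_M(L/t)$. The scaling form of the propagator with an absorbing wall, for $x<L$, is*
$$P_L(x,t)=\frac1tf_X\Big(\frac xt\Big)-\int_0^t\frac{uy}{u+y}\,\frac{f_U(u)f_\Delta(y)}{t'(t-t')}\,dt',\qquad u=\frac L{t'},\quad y=\frac{L-x}{t-t'}. \tag{23}$$

The statement on $T_L$ follows from $\mathbb P(T_L\ge wL)=\mathbb P[m(wL)\le L]\to\mathbb P(M\le1/w)$. The scaling forms are meant as weak limits with $L/t$ fixed.

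### D. Survival probability

When $L$ is small compared with $t$, survival is a rare event and Result 3 does not give its asymptotics. We therefore return to the exact splitting.

At time $\zeta$, let $\bar x$ be the height of the highest turning point, and put $W_s=\bar x-x(\zeta)$. These variables are independent, and $m(\zeta)=\bar x+\max(-W_s,0)$. Hence
$$\mathbb P(\bar x\le L)\,\mathbb P(W_s\ge0)\le\mathbb P[m(\zeta)\le L]\le\mathbb P(\bar x\le L)\,\mathbb P(W_s\ge-L). \tag{24}$$
If $s\to0$ and $sL\to0$, both factors containing $W_s$ tend to $c$.

Let $H(L)$ be the mean number of strict upper records of the sequence $x_n$ with values in $[0,L]$. The record $x_0=0$ is counted, so $H(0)=1$. Let $H_s(L)$ be the same mean with a record at index $n$ weighted by $e^{-st_n}$. Define
$$\kappa(s)=\exp\Big[-\sum_{n\ge1}\frac1n\langle e^{-st_n};\ x_n>0\rangle\Big].$$
A block of type 1 is exactly a path that ends at a strict record. Section II.A therefore gives
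$$\mathbb P(\bar x\le L)=\kappa(s)H_s(L),\qquad H_s(\infty)=1/\kappa(s).$$

By Eqs. (8) and (11), $\kappa(s)/\kappa((1+\lambda)s)\to(1+\lambda)^{-\gamma\rho}$. Thus $\kappa$ is regularly varying at zero with index $\gamma\rho$. It is also continuous and increasing, with $\kappa(0+)=0$.

The durations and height gains $(d_i,a_i)$ between successive records form independent, identically distributed pairs. Summing a geometric series gives $H_s(\infty)=1/(1-\langle e^{-sd_1}\rangle)$, so $\kappa(s)=\langle1-e^{-sd_1}\rangle$. In particular, $d_1$ is almost surely finite.

Use $1-e^{-s\sum d_i}\le\sum_i(1-e^{-sd_i})$, and drop $a_i$ from the height constraint in the $i$th term. Then
$$0\le H(L)-H_s(L)\le\kappa(s)\sum_{k\ge1}k\,\mathbb P(a_1+\dots+a_{k-1}\le L)\le\kappa(s)H(L)^2.$$
The last sum counts pairs of consecutive runs of records, each of total height at most $L$. With $y=\kappa(s)H(L)$ we obtain
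$$y(1-y)\le\mathbb P(\bar x\le L)\le y. \tag{25}$$

Since $s\bar x\Rightarrow\eta U>0$, the middle term tends to zero whenever $s\to0$ and $sL\to0$. This forces $y\to0$. Otherwise $y\ge\varepsilon$ along a sequence, for some $\varepsilon\in(0,1/2]$. We could then lower $s$ until $y=\varepsilon$, which preserves both limits and contradicts Eq. (25). Equations (24) and (25) now give
$$\mathbb P[m(\zeta)\le L]\sim c\,\kappa(s)H(L).$$

Take any $L=L(t)=o(t)$ and put $s=\lambda/t$. Then, for every $\lambda>0$,
$$\int_0^\infty e^{-\lambda w}\frac{Q(L,wt)}{H(L)\,\kappa(1/t)}\,dw\to c\,\lambda^{\gamma\rho-1}.$$
The limit is the Laplace transform of $c\,w^{-\gamma\rho}/\Gamma(1-\gamma\rho)$. The extended continuity theorem (Feller, 1971, Sec. XIII.1) gives convergence of the integrals over bounded intervals. Since $Q$ is monotone in time, the convergence also holds pointwise at $w=1$.

**Result 4.** *For every choice of $L=L(t)\ge0$ with $L/t\to0$,*
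$$Q(L,t)\sim\frac{c\,H(L)\,\kappa(1/t)}{\Gamma(1-\gamma\rho)}, \tag{26}$$
*with $c$ given by Eq. (21).*

Suppose that the velocities are symmetric and that $\mathbb P(x_n=0)=0$ for all $n\ge1$. Then $\rho=1/2$ and $\kappa(s)=\sqrt{1-\psi(s)}$, so
$$Q(L,t)\sim c\,H(L)\,\frac{\sqrt{\Gamma(1-\gamma)\Psi(t)}}{\Gamma(1-\gamma/2)}. \tag{27}$$

For a walker that waits and then jumps, the maximum at time $\zeta$ is $\bar x$. The same argument then gives Eq. (26) with $c$ replaced by 1. The unfinished flight thus leaves the exponent unchanged but multiplies the amplitude by $c$. This factor depends on the velocity distribution.

## IV. Examples

### A. Standard Lévy walk

Let $V=+1$ with probability $p$ and $V=-1$ with probability $q=1-p$. For $|\xi|<1$,
$$K(\xi)=q(1+\xi)^\gamma+e^{i\pi\gamma}p(1-\xi)^\gamma,\qquad f_X(\xi)=\frac{\sin\pi\gamma}{\pi}\,\frac{2pq\,(1-\xi^2)^{\gamma-1}}{|K(\xi)|^2}.$$

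Here the integral in Eq. (22) can be eliminated. The maximum grows at unit speed while the walker is above all earlier turning points, and is constant otherwise. Differentiating $e^{-\lambda sm(t)}$ in $t$ and integrating against $e^{-st}$ gives
$$\langle e^{-\lambda sm(\zeta)}\rangle-1=-\lambda\langle e^{-\lambda sm(\zeta)};\ W_s<0\rangle.$$
As $s\to0$, the right side tends to $-\lambda[\langle e^{-\lambda\eta M}\rangle-c\langle e^{-\lambda\eta U}\rangle]$. Averaging over $\eta$ and rearranging, we find
$$\Big\langle\frac{1-M}{1+\lambda M}\Big\rangle=c\,\Big\langle\frac1{1+\lambda U}\Big\rangle.$$

It follows that $(1-\xi)f_M(\xi)=cf_U(\xi)$ and $\langle M\rangle=1-c$. Normalization of $f_M$ requires $1/c=\langle1/(1-U)\rangle$. Equation (18) with $z\downarrow1$ then gives
$$c=2^\gamma q\,\varphi_-(1). \tag{28}$$
Inserting Eq. (19), we arrive at
$$f_M(\xi)=f_X(\xi)\Big(\frac{1+\xi}{2\xi}\Big)^{1-\gamma}\frac{\varphi_-(1)}{\varphi_-(\xi)},\qquad0<\xi<1. \tag{29}$$

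At the ballistic front the ratio $f_M/f_X$ tends to one. Near the origin $\nu$ has a bounded density, so $\varphi_-(\xi)\propto\xi^{\gamma(1-\rho)}$ and $f_M\propto\xi^{\gamma\rho-1}$ asymptotically. The scaling form of the first-passage density therefore decays as $t^{-1-\gamma\rho}$. For $p=q$ this recovers the known exponent $1+\gamma/2$.

For $p=q$ and $\gamma=1/2$ we have $\arg K(\xi)=\tfrac12\arccos\xi$, so $\nu$ is the arcsine law on $[-1,1]$. We use
$$\int_0^{\pi/2}\ln(1+\sin\vartheta)\,d\vartheta=2\mathsf G-\frac\pi2\ln2,$$
where $\mathsf G$ is Catalan's constant. Equation (28) becomes
$$c=2^{-1/4}e^{-\mathsf G/\pi}\approx0.628. \tag{30}$$
The mean maximum grows as $0.372\,t$, and the walker is at its maximum with limiting probability $0.372$.

### B. Cauchy velocities and higher dimensions

For standard Cauchy velocities, the free propagator is known to be independent of the flight times. Indeed, $x(t)/t$ and $x_n/t_n$ are weighted means of independent Cauchy variables, so both $X$ and $\nu$ are Cauchy. Equation (21) reads
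$$c=\frac1\pi\int_0^\infty\frac{dy}{1+y^2}\exp\Big[\frac\gamma\pi\int_0^\infty\frac{\ln(1+v/y)}{1+v^2}\,dv\Big].$$
This is strictly increasing in $\gamma$. The statistics of the maximum therefore determine the flight-time exponent, although the propagator carries no information about it.

A flat wall in any dimension is covered by taking $V$ to be the velocity component normal to the wall. Equation (23) then describes the normal coordinate. For the isotropic unit-speed walk in three dimensions, $V$ is uniform on $[-1,1]$, and one inserts
$$I^\pm_\alpha(v)=\frac{(1\mp v)^{1+\alpha}}{2(1+\alpha)},\qquad |v|<1.$$
A wall moving with constant velocity $u$ is covered by replacing $V$ with $V-u$, provided both signs still occur.

## V. Outlook

The one-wall problem for ballistic Lévy walks now has the same status as the free problem: its scaling functions are explicit integrals of the velocity distribution. Three properties made this possible. The path splits into independent pieces at an exponential time, the pieces become gamma distributed, and their total duration is independent of their proportions.

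Several questions remain. The convergence proved in Results 1–3 is in distribution, and pointwise convergence of the densities would need regularity assumptions on the flight times. The exit time from an interval and the time spent on a half-line are not determined by the concave majorant, so they need a different method. Finally, Eqs. (8) and (24) hold for every flight-time distribution, which makes them a starting point for the marginal case $\gamma=1$.
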